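\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kh}{\hat{\bm k}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\allowdisplaybreaks
\begin{document}

\title{Inclusive $J/\psi$ and $\psi'$ production in $B$ decays:\\
helicity rates and relativistic correction at order $\alpha_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The NRQCD factorization formula for $B\to\psi+X$ ($\psi=J/\psi,\psi'$) is
extended in two directions. We first obtain the longitudinal and transverse
rates at next-to-leading order in $\alpha_s$ in all four channels,
${}^3S_1^{(1)}$, ${}^3S_1^{(8)}$, ${}^1S_0^{(8)}$ and ${}^3P_J^{(8)}$. Only
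their sum was known at this order. We then calculate the $O(\alpha_sv^2)$
correction to the color-singlet rate. All results are in closed form. The
polarization parameter of the ${}^3P_J^{(8)}$ channel rises from $0.28$ to
$0.54$ at a factorization scale near $2m_c$, while that of the
${}^3S_1^{(8)}$ channel hardly changes. The nonfactorizable
$O(\alpha_sv^2)$ terms are small. As a byproduct, we obtain a relation that
determines $\av{O_8({}^1S_0)}+5.9\av{O_8({}^3P_0)}/m_c^2$ from the rate and
the polarization, with little sensitivity to the uncertain color-singlet
contribution.
\end{abstract}
\maketitle

\section{Introduction}

The color-octet mechanism \cite{bf} explains the large charmonium yields at
hadron colliders at the price of several nonperturbative parameters.
Nonrelativistic QCD (NRQCD) \cite{bbl} requires these parameters to be the
same in every process. The polarization is a sensitive test of this
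requirement, provided that radiative corrections are included. In
hadroproduction, the next-to-leading order (NLO) corrections to the
color-octet $P$-wave channel have a large effect on it \cite{bk,chao}. It is
therefore useful to have the same accuracy in other processes.

Inclusive $B$ decays are a natural choice, because the weak Hamiltonian
favors color-octet $c\bar c$ pairs \cite{bbyl}. Ko, Lee and Song \cite{kls}
derived the tree-level formula for $B\to\psi+X$ with the $O(v^2)$
color-singlet correction and the $O(v^4)$ color-octet terms. They also noted
that the ${}^3S_1$ octet gives the same polarization as the singlet
\cite{wise}. The tree-level helicity rates of all channels were given in
Ref.~\cite{fhmn}, and their relativistic corrections in Ref.~\cite{ma}. The
NLO correction to the helicity-summed rate was obtained for the singlet by
Bergstr\"om and Ernstr\"om \cite{be} (see also \cite{st}), and for all
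channels by Beneke, Maltoni and Rothstein (BMR) \cite{bmr}. Recent analyses
still work at this order \cite{lhcb,brambilla}.

Two parts of the analysis of Ref.~\cite{kls} have, to our knowledge, remained
at tree level: the polarization and the relativistic correction, which BMR
left out. In this paper we calculate both at $O(\alpha_s)$. One ingredient of
the former, the correction to the $b\to s$ current, is known from top decay
\cite{fgkm} and serves as a check. Vertex graphs related to ours occur, in a
collinear approximation, in exclusive decays \cite{bbns,cky}.

In Sec.~\ref{sec:two} we derive the real and virtual corrections. The
helicity rates are given in Eqs.~(\ref{eq:def}), (\ref{eq:color}) and
(\ref{eq:main}), and the $O(\alpha_sv^2)$ correction in
Eqs.~(\ref{eq:h})--(\ref{eq:H}). Section~\ref{sec:three} contains checks and
numerical results. In Sec.~\ref{sec:con} we summarize and list what remains
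to be done.

\section{Higher order corrections}
\label{sec:two}

\subsection{Factorization formula}

We treat the $B$ meson as a free unpolarized $b$ quark and use
\begin{equation}
H_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\Big[\frac{C_1}{3}\,
\bar c\Gamma_\mu c\;\bar s\Gamma^\mu b+C_8\,\bar c\Gamma_\mu T^ac\;
\bar s\Gamma^\mu T^ab\Big]+(s\to d),
\end{equation}
with $\Gamma_\mu=\gamma_\mu(1-\gamma_5)$, $C_1=2C_+-C_-$ and $C_8=C_++C_-$.
The light quarks are massless. Penguin contributions, including the
chromomagnetic one, are omitted. We set $m_b=1$, denote the mass of the
$c\bar c$ pair by $M$, and abbreviate
\begin{equation}
\eta=M^2,\quad d=1-\eta,\quad \nu=2-\eta,\quad \ell=\ln\eta,\quad
r=\frac1{1+2\eta},\quad a_s=\frac{\alpha_s}{4\pi}.
\end{equation}
Except in Sec.~\ref{sec:rel}, $M=2m_c$.

The helicity-summed rate through the channel $n$ is \cite{bmr}
\begin{equation}
\Gamma[n]=\Gamma_0\av{O[n]}\Big\{C_{1,8}^2f[n]+a_s\big(C_1^2g_1[n]
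+2C_1C_8g_2[n]+C_8^2g_3[n]\big)\Big\},
\label{eq:bmr}
\end{equation}
where $\Gamma_0=G_F^2|V_{cb}|^2m_b^3/(432\pi m_c)$ and the $g_i$ are listed in
the appendix of Ref.~\cite{bmr}. For the $P$ wave, $\av{O[n]}$ stands for
$\av{O_8({}^3P_0)}/m_c^2$. The Born coefficients and longitudinal fractions
are \cite{kls,fhmn}
\begin{equation}
\begin{array}{c|cccc}
n&{}^3S_1^{(1)}&{}^3S_1^{(8)}&{}^1S_0^{(8)}&{}^3P_J^{(8)}\\ \hline
f[n]&d^2/r&3d^2/2r&9d^2/2&9d^2/r\\
r_n&r&r&1/3&\eta r
\end{array}
\end{equation}
We write the rate for helicity zero in the $b$ rest frame as
\begin{equation}
\Gamma_L[n]=r_n\Gamma[n]+\Gamma_0\av{O[n]}\,a_s\Delta[n].
\label{eq:def}
\end{equation}
The transverse rate is $\Gamma-\Gamma_L$.

Any correction that multiplies the Born amplitude of a channel by a constant
drops out of $\Delta[n]$. This removes the self-energies, the ultraviolet
divergences and their scheme-dependent constants. It also removes the
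$c\bar c$ vertex graph, which only rescales the coupling of the vector current
to ${}^3S_1$ and of the axial current to ${}^3P_1$. Rotational invariance gives
$\Delta[{}^1S_0^{(8)}]=0$. In the other channels, heavy quark spin symmetry
identifies the spin of $\psi$ with that of the pair, and the orbital state is
summed over \cite{br,bc}.

We work in the rest frame of the pair. Let $p$ be the $b$ momentum,
$\bm n=\bm p/|\bm p|$ the helicity axis, and $\pm\bm w$ the velocities of $c$
and $\bar c$. Put $\gamma=(1-w^2)^{-1/2}$ and
$R=[\gamma(1+\bm\sigma\cdot\bm w)]^{1/2}$. In terms of the left-handed spinors
$\chi_s$ and $\chi_b$, define $j^0=\chi_s^\dagger\chi_b$ and
$\bm j=\chi_s^\dagger\bm\sigma\chi_b$. The Born amplitude is proportional to
the matrix $m_cR^{-1}(j^0-\bm\sigma\cdot\bm j)R$ between the Pauli spinors of
$c$ and $\bar c$. Its triplet part is $-(M/2)\,\bm\sigma\cdot\hat{\bm\jmath}$,
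where for any vector amplitude
\begin{equation}
\hat{\bm X}=\bm X-i\bm w\times\bm X-\tfrac12\bm w(\bm w\cdot\bm X)+O(w^4).
\label{eq:rot}
\end{equation}
The terms of order $w^0$ and $w^1$ are the $S$- and $P$-wave amplitudes.

Squared amplitudes are tensors $X^{ik}$ in the spin of the pair. We include in
them a factor $\eta$ and a sum over the other polarizations, and write
$X_\Sigma=X^{ii}$ and $X_L=n^in^kX^{ik}$. The Born tensor $j^ij^{k*}$ then has
$X_\Sigma=d/r$ and $X_L=d$.

\subsection{Real corrections}

Let $P$, $p_s$ and $k$ be the momenta of the pair, the $s$ quark and the
gluon. We use
\begin{gather}
y=2p_s\cdot k,\qquad u=2P\cdot k=2M\omega,\qquad t=y+u,\qquad
\rho=(t+y)/u,\nonumber\\
\Omega=u(1-t)-\eta t,\qquad \lambda=(d+y)^2-4y,\qquad \Theta=\Omega/\lambda .
\end{gather}
The physical region is $y,u,\Omega\ge0$, and $\av X=\int dy\,du\,X$ denotes the
integral over it. Apart from color, a tensor $X$ contributes
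$a_s\av{X_\Sigma}$ to the rate, in the normalization in which the $S$-wave
Born term is $d^2/r$.

Take the $z$ axis along $\bm k$, and $\bm p$ in the $xz$ plane. The conjugate
gluon polarization is $\bm e=(1,ih,0)/\sqrt2$ with $h=\pm1$. The spin sums are
\begin{equation}
\chi_s\chi_s^\dagger=\begin{pmatrix}l_-&-p_\perp\\-p_\perp&l_+\end{pmatrix},
\qquad
\sum\chi_b\chi_b^\dagger=\begin{pmatrix}p_-&-p_\perp\\-p_\perp&p_+\end{pmatrix},
\label{eq:spin}
\end{equation}
where $l_-=My/u$, $p_-=Mt/u$, $p_\perp^2=y\Omega/u^2=l_+l_-=p_+p_--1$ and
$\bm p=(p_\perp,0,(p_+-p_-)/2)$.

Emission from each leg gives an eikonal term and a spin term proportional to
$\bm\sigma\cdot\bm e$. The spin term acts only on $c$ and $s$ for $h=+1$, and
only on $b$ and $\bar c$ for $h=-1$. By the Fierz identity, the vertex is
antisymmetric in the spinor indices of each of these two pairs. Hence
$\bm\sigma\cdot\bm e$ can be moved from $c$ to $s$, or from $\bar c$ to $b$, at
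the cost of a sign. With $\bm F=\bm e\,j^0-ih\,\bm e\times\bm j$ and
$\delta_\pm=(1\pm h)/2$, the four graphs replace $\bm j$ by
\begin{align}
\bm M_s&=\frac2y\big[-(\bm p\cdot\bm e)\bm j+\omega\delta_+\bm F\big],&
\bm M_c&=-\frac{(\bm w\cdot\bm e)\bm j/\omega+2\delta_+\bm F/M}
{1-\bm w\cdot\kh},\nonumber\\
\bm M_b&=\frac2t\big[(\bm p\cdot\bm e)\bm j+\omega\delta_-\bm F\big],&
\bm M_{\bar c}&=-\frac{(\bm w\cdot\bm e)\bm j/\omega-2\delta_-\bm F/M}
{1+\bm w\cdot\kh}.
\label{eq:four}
\end{align}
These expressions are exact in $\bm w$.

Define $\bm A=\bm M_s+\bm M_b$, $\bm D=\bm M_c+\bm M_{\bar c}$ and
$\bm N=\bm M_b-\bm M_s+\bm M_c-\bm M_{\bar c}$. For a pair of color $a$ and a
gluon of color $b$, the amplitude is
\[
\tfrac16\delta^{ab}(C_8\bm A+2C_1\bm D)
+\tfrac12C_8T^c\big[d^{abc}(\bm A+\bm D)+if^{abc}\bm N\big].
\]
For a singlet pair it is $T^b(C_1\bm A+C_8\bm D/2)$. Relative to the Born color
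factors, the squares are
\begin{align}
\text{octet:}\quad&\tfrac16|C_8\bm A+2C_1\bm D|^2
+\tfrac5{12}C_8^2|\bm A+\bm D|^2+\tfrac34C_8^2|\bm N|^2,\nonumber\\
\text{singlet:}\quad&\tfrac43|C_1\bm A+\tfrac12C_8\bm D|^2 .
\end{align}
We label the structures $|\bm A|^2$, $|\bm N|^2-|\bm A|^2$,
$2\,{\rm Re}\,\bm A\bm D^*$ and $|\bm D|^2$ by $A$, $F$, $I$ and $D$. The virtual
graphs fit the same pattern, as shown below. Therefore
\begin{align}
\Delta[{}^3S_1^{(1)}]&=\tfrac43C_1^2\Delta_A^S+\tfrac23C_1C_8\Delta_I^S
+\tfrac13C_8^2\Delta_D^S,\nonumber\\
\Delta[{}^3S_1^{(8)}]&=\tfrac32\Delta_8^S,\qquad
\Delta[{}^3P_J^{(8)}]=\tfrac92\Delta_8^P,\label{eq:color}\\
\Delta_8&=C_8^2\big[\tfrac43\Delta_A+\tfrac34\Delta_F
+\tfrac5{12}(\Delta_I+\Delta_D)\big]+\tfrac13C_1C_8\Delta_I
+\tfrac23C_1^2\Delta_D .\nonumber
\end{align}

With $\bm D_0=-2h\bm F/M$, Eq.~(\ref{eq:four}) gives
\begin{align}
\bm N&=-\rho\bm A+(\bm w\cdot\kh)\bm D_0+O(w^2),\nonumber\\
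\bm D&=\bm D_0\big[1+h\,\bm w\cdot\kh+(\bm w\cdot\kh)^2\big]
-2(\bm w\cdot\bm e)\bm j/\omega+O(w^3).
\label{eq:ND}
\end{align}
The proportionality of $\bm N$ and $\bm A$ at $w=0$ is an instance of the
factorization behind radiation zeros \cite{ghl}. Applying Eq.~(\ref{eq:rot})
and summing over the orbital index, we find the tensors
\begin{equation}
\begin{array}{c|cccc}
&|\bm A|^2&|\bm N|^2&2\,{\rm Re}\,\bm A\bm D^*&|\bm D|^2\\ \hline
S&\cA&\rho^2\cA&\cI&\cD\\
P&\tilde\cA&\ \rho^2\tilde\cA+\cD+K\ &\tilde\cI+Y&\ \tilde\cD+\cD+J+E
\end{array}
\end{equation}
The first row defines $\cA$, $\cI$ and $\cD$. In the second,
$\tilde X^{ik}=\delta^{ik}X_\Sigma-X^{ki}$ and
\begin{gather}
K^{ik}=2\rho\,{\rm Re}\big[i(\kh\times\bm A)^iD_0^{k*}\big],\qquad
J^{ik}=4j^ij^{k*}/\omega^2,\nonumber\\
Y^{ik}=2\,{\rm Re}\big[-ih(\kh\times\bm A)^iD_0^{k*}
+2i(\bm e^*\times\bm A)^ij^{k*}/\omega\big].
\end{gather}
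The tensor $E$ is $Y$ with $\bm A$ replaced by $\bm D_0$.

The $2\times2$ traces with Eq.~(\ref{eq:spin}) yield
\begin{align}
\cA_\Sigma&=\frac1r\Big[\frac{4d\,\Omega}{yt^2}+\frac{2u^2}{yt}\Big]+8\eta,&
\cA_L&=r\cA_\Sigma+8\eta(\Theta f_A-r),\nonumber\\
\cI_\Sigma&=-8\Big[\frac{4\eta+u}{t}-2\eta-\frac{4\eta^2}{u}\Big],&
\cI_L&=-\frac{8u}{t}-16\eta\Theta f_I,\nonumber\\
\cD_\Sigma&=8\Big[d-u+\frac{2y\Omega+4\eta yt}{u^2}\Big],&
\cD_L&=\cD_\Sigma-32\eta(1-\Theta)f_D,\nonumber\\
K_\Sigma&=-16\eta\rho^2\,\frac{u-\eta t}{tu},&
K_L&=16\eta\Theta f_K,\label{eq:traces}\\
Y_\Sigma&=32\eta^2\Big[\frac1u-\frac{2(u-\eta t)}{tu^2}\Big],&
Y_L&=16\eta\Big[\Theta f_Y-\frac\eta u\Big],\nonumber\\
E_\Sigma&=32\eta\Big[\frac{d-u}{u}+\frac{2yt(\eta-u)}{u^3}\Big],&
E_L&=64\eta\Big[\frac{\eta yt}{u^3}-\Theta f_E\Big],\nonumber\\
J_\Sigma&=J_L+64\eta^2\,\frac{d-u}{u^2},&
J_L&=32\eta\,\frac{(1-y)(1-t)-\eta}{u^2},\nonumber
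\end{align}
where
\begin{gather}
f_A=\frac{2y-td}{t^2},\quad f_I=\frac{(d-y)t-2y}{ut},\quad
f_D=\frac{yt}{u^2},\quad f_E=\frac{y[t(1-y)+\eta(d+y)]}{u^3},\nonumber\\
f_K=\frac{t+y}{tu^3}\big[(d-y)(\Omega-yt)-\eta yd-y^2(1+2\eta-y)\big],\nonumber\\
f_Y=\frac{y(3\eta+\eta^2+y-y^2)-(d-y)t(t+\eta)}{tu^2}.
\end{gather}
Since $\rho^2-1=4f_D$, we also need $f_F=f_Af_D$.

We now evaluate $\Lambda_X=\av{\Theta f_X}$. At fixed $y$, the limits of $u$ are
$u_\pm=(d-y\pm\sqrt\lambda)/2$. Put $L_u=\ln(u_+/u_-)$ and
$L_t=\ln[(u_++y)/(u_-+y)]$. After partial fractioning, the $u$ integrals are
\begin{gather}
\int\frac\Omega t=\frac{d+y}2\sqrt\lambda-yL_t,\qquad
\int\frac\Omega{t^2}=(d+y)L_t-2\sqrt\lambda,\nonumber\\
\int\frac\Omega u=\frac{d-y}2\sqrt\lambda-\eta yL_u,\qquad
\int\frac\Omega{u^2}=(d-y)L_u-2\sqrt\lambda,\nonumber\\
\int\frac\Omega{u^3}=\frac{d-y}{2\eta y}\sqrt\lambda-L_u .
\end{gather}
The remaining range is $0<y<(1-M)^2$. Polynomial division by $\lambda$ leaves
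elementary integrals, together with $\cT_m=\int dy\,y^mL_t/\lambda$ and
$\cU_m=\int dy\,y^mL_u/\lambda$ for $m=0,1$. The substitution
$y=(1-Mz)(1-M/z)$ turns $L_{t,u}$ into $\ln[(1-Mz)/(z-M)]\pm\ln z$ and gives
\begin{align}
\cT_0&=\frac{\Li(M)-\Li(-M)-\ell\,{\rm artanh}\,M}{2M},&
\cT_1&=(1+\eta)\cT_0-\frac{\pi^2}4+\frac{\Li(d)}2,\nonumber\\
\cU_0&=\frac{\pi^2}{4M}-\cT_0,&
\cU_1&=(1+\eta)\cU_0-\frac{\pi^2+\ell^2}4-\frac{\Li(d)}2 .
\end{align}
The results are
\begin{align}
\Lambda_A={}&(7+\eta)\cT_1-2d^2\cT_0+\tfrac12(5+7\eta)\ell
+\tfrac12d(13-\eta),\nonumber\\
\Lambda_F={}&(1+\eta)d^2\cU_0-(1+2\eta+3\eta^2)\cU_1-2\cT_1+(1+\eta)^2\ell
+d(1+3\eta),\nonumber\\
\Lambda_I={}&3\eta(1+\eta)\cU_1-\eta d^2\cU_0-2\cT_1
-\tfrac12(2+5\eta+2\eta^2)\ell-\tfrac14d(7+11\eta),\nonumber\\
\Lambda_D={}&(1+4\eta)d^2\cU_0-(1+12\eta+7\eta^2)\cU_1
+\tfrac12(5+20\eta+3\eta^2)\ell+\tfrac12d(11+17\eta),\nonumber\\
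\Lambda_K={}&d(4+19\eta-21\eta^2)\cU_0-(4+43\eta+47\eta^2)\cU_1+2\cT_1
-2d\,\cT_0\nonumber\\
&+\tfrac12(14+93\eta+26\eta^2)\ell+\tfrac1{12}d(185+617\eta-4/\eta),\nonumber\\
\Lambda_Y={}&\eta(6-5\eta+3\eta^2)\cU_0-\eta(6+13\eta)\cU_1+(1+2\eta)\cT_1
-(1+\eta+2\eta^2)\cT_0\nonumber\\
&+\tfrac12\eta(19+10\eta)\ell+\tfrac54d(1+9\eta),\nonumber\\
\Lambda_E={}&d^3/(12\eta)-\Lambda_D .
\end{align}

The singularities of $\cA$ cancel in $\cA_L-r\cA_\Sigma$. Those of $J$ and
$Y_\Sigma$ are soft, and we regulate them in $4-2\epsilon$ dimensions. Below a
small cut $y_0$, these integrands have the form $\Phi(\xi)/u^2$, with
$\xi=\eta y/(ud)$. The phase space contains the factor
$[y\Omega/(d^2\mu^2)]^{-\epsilon}$, so this region contributes
\begin{equation}
\frac d\eta\int_0^1d\xi\,\Phi(\xi)\Big[\cL+\ln\frac{My_0}{d}
+\frac12\ln\frac{1-\xi}{\xi}\Big],\qquad \cL=-\frac1{2\epsilon}-\ln\mu .
\end{equation}
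The pole in $Y_\Sigma$ will cancel against the virtual graphs. For $J$, the
average over the directions of $\bm w$ supplies a further factor
$1-\epsilon/3$, and the pole is absorbed into $\av{O_{1,8}({}^3S_1)}$. Minimal
subtraction ($\overline{\rm MS}$) at the scale $\mu_\Lambda$ thus replaces
$\cL$ by $1/6-\ln\mu_\Lambda$ in $J$.

Define $\{X\}_S=\av{X_L-rX_\Sigma}$, $\{X\}_P=\av{X_L-\eta rX_\Sigma}$ and
$\ell_\Lambda=\ln(d/\mu_\Lambda)-5/6$. With
$\av{f_D}=d(2+5\eta-\eta^2)/(12\eta)+\ell/2$, the integrated tensors are
\begin{align}
\{\cA\}_S&=8\eta\Lambda_A-4\eta r(1-\eta^2+2\eta\ell),\qquad
\{(\rho^2-1)\cA\}_S=32\eta\big(\Lambda_F-r\av{f_D}\big),\nonumber\\
\av{\cI_\Sigma}&=-2d(1+9\eta+12\eta^2)-44\eta^2\ell,\qquad
\av{\cI_L}=-2d(1-3\eta)+4\eta^2\ell-16\eta\Lambda_I,\nonumber\\
\av{\cD_\Sigma}&=\tfrac49d(1+37\eta-8\eta^2)-\tfrac83(1-6\eta)\ell,\qquad
\av{\cD_L}=\av{\cD_\Sigma}+32\eta\big(\Lambda_D-\av{f_D}\big),\nonumber\\
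\av{K_\Sigma}&=-\tfrac{16}3d(4+13\eta+\eta^2)-32\eta(2+\eta)\ell,\qquad
\av{K_L}=16\eta\Lambda_K,\nonumber\\
\av{Y_\Sigma}&=64\eta^2\big[(\ell+d)\cL-2\Li(\eta)+\tfrac13\pi^2
+\tfrac14\ell^2+(d-\ell)\ln d+\tfrac12\eta\ell-\tfrac32d\big],\nonumber\\
\av{Y_L}&=16\eta\Lambda_Y+16\eta^2(\ell+d),\label{eq:ints}\\
\av{E_\Sigma}&=-64\eta\ell-32\eta d(3-\eta),\qquad
\av{E_L}=\tfrac{16}3d^3+64\eta\Lambda_D,\nonumber\\
\av{J_L}&=32d^2\ell_\Lambda+16(1-\eta-\eta^2)\ell
-\tfrac83d(10-5\eta+\eta^2),\nonumber\\
\av{J_\Sigma}&=\av{J_L}+64\eta d^2\ell_\Lambda+32\eta(1+2\eta-\eta^2)\ell
+64\eta^2d .\nonumber
\end{align}

The two terms of Eq.~(\ref{eq:def}) must use the same subtraction. BMR use a
gluon mass $m_g$ and subtract $\ln(m_g^2/\hat\mu^2)+1/3$ [their Eq.~(3.8)].
With a gluon mass, the soft integral of $J$ up to an energy $\omega_0$ is
proportional to
\[
\frac32\int\frac{k^2dk}{\omega^3}\Big(1-\frac{k^2}{3\omega^2}\Big)
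=\ln\frac{2\omega_0}{m_g}-\frac56 .
\]
This is the $\overline{\rm MS}$ result with $\mu_\Lambda=m_g$. Their convention
therefore corresponds to $\mu_\Lambda=e^{-1/6}\hat\mu$.

\subsection{Virtual corrections}

The terms that survive in $\Delta[n]$ are ultraviolet finite, and their
infrared poles multiply the Born spinor structure. We may therefore use
four-dimensional Fierz identities. The $bs$, $bc$ and $s\bar c$ exchanges become
corrections to a vector current. The $b\bar c$ and $sc$ exchanges become minus
the corrections to a scalar current, with the charm line charge conjugated.

Consider a current with incoming momentum $p_1$ and outgoing momentum $p_2$.
Put $Q=2p_1\cdot p_2$, $\bar x=1-x$ and $p_x=xp_1+\bar xp_2$. In units of $a_s$,
and up to constant multiples of the tree vertex, Feynman parametrization gives
\begin{align}
\delta(\gamma^\mu P_L)&=\phi_1\gamma^\mu P_L+2\int_0^1\frac{dx}{p_x^2}
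\big[m_1m_2\gamma^\mu P_R-xm_1(2p_2-p_x)^\mu P_R
-\bar xm_2(2p_1-p_x)^\mu P_L\big],\nonumber\\
\delta(P_L)&=\phi_4P_L-2m_1m_2\int_0^1\frac{dx}{p_x^2}P_R,\\
\phi_c&=-\int_0^1dx\Big[\frac{Q(\ln p_x^2+2\cL)-2(Q+xm_1^2+\bar xm_2^2)}{p_x^2}
+c\ln p_x^2\Big].\nonumber
\end{align}
With $w_n=\bm w\cdot\bm n$ and $m_c^2=\eta/(4\gamma^2)$, the cases we need are
\begin{align}
bc,\ b\bar c:&\quad Q=\tfrac12(1+\eta\mp w_nd),&
p_x^2&=G_b\equiv x^2+\bar x^2m_c^2+x\bar xQ,\nonumber\\
sc,\ s\bar c:&\quad Q=-\tfrac12(1\mp w_n)d,&
p_x^2&=xG_s\equiv x(xm_c^2+\bar xQ).
\end{align}
We call the corresponding functions $\phi_c^b$ and $\phi_c^s$. A small $s$ mass
regulates $\phi_c^s$ and drops out of its derivatives. Only real parts
contribute, and they are understood below.

In two-body kinematics, $\bm\sigma\cdot\bm n\,\chi_s=-\chi_s$. The two spin states
of the $b$ quark give a longitudinal current ($\tau=0$) and a transverse one
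($\tau=1$):
\[
\tau=0:\ \ \bm j=-\bm nj^0,\qquad\qquad
\tau=1:\ \ j^0=0,\ \ i\bm n\times\bm j=\bm j .
\]
Their Born weights are $d^2$ and $2\eta d^2$. The right-handed $b$ spinor is
$(2\kappa_\tau/M)\chi_b$, with $\kappa_0=\eta/2$ and $\kappa_1=1/2$.

Let $\bm j[m,m']=\chi_s^\dagger R^m\bm\sigma R^{m'}\chi_b$, so that the Born
amplitude is proportional to $\bm j[1,-1]$. In the same normalization, the
triplet parts of the five graphs are
\begin{align}
V_{bs}={}&\delta_{\tau0}\,(d/\eta)\ln d\;\bm j[1,-1],\qquad\qquad
V_{sc}=-\phi_4^s\,\bm j[1,-1],\nonumber\\
V_{bc}={}&\phi_1^b\,\bm j[1,-1]+\int_0^1\frac{dx}{G_b}\Big\{
2\kappa_\tau x^2\bm j[1,-1]-\frac{\kappa_\tau x(1+x)}\gamma\bm j[3,-1]\nonumber\\
&\qquad\qquad-\frac{\eta\bar x(2-x)}{2\gamma}\bm j[1,1]
+\frac{\eta\bar x^2}{4\gamma^2}\bm j[3,1]+4\kappa_\tau\bm wj^0\Big\},
\label{eq:V}\\
V_{b\bar c}={}&-\phi_4^b\,\bm j[1,-1]
+\frac{2\kappa_\tau}\gamma\int_0^1\frac{dx}{G_b}\,\bm j[1,1],\nonumber\\
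V_{s\bar c}={}&\phi_1^s\,\bm j[1,-1]+\int_0^1\frac{dx}{G_s}\Big\{
\delta_{\tau1}\frac{(1+x)d}{2\gamma}\bm j[-1,-1]
+\frac{\eta x}{4\gamma^2}\bm j[-1,-3]\Big\}.\nonumber
\end{align}

For the octet operator and an octet pair, the color factors are $-1/6$ for
$bs$, $7/6$ for $bc$ and $s\bar c$, and $-1/3$ for $b\bar c$ and $sc$. Define
\[
V_A=V_{bs},\quad V_I=V_{bc}+V_{s\bar c}+V_{b\bar c}+V_{sc},\quad
V_F=V_{bc}+V_{s\bar c}-V_{b\bar c}-V_{sc}-2V_{bs}.
\]
The octet amplitude is then
$C_8(\frac43V_A+\frac34V_F+\frac5{12}V_I)+\frac13C_1V_I$, and the singlet
amplitude is $\frac43C_1V_A+\frac23C_8V_I$. This is the pattern of
Eq.~(\ref{eq:color}).

To first order in $w$,
\begin{equation}
\bm j[m,m']=\bm j-\tfrac i2(m-m')\,\bm w\times\bm j+\tfrac12(m+m')\,\bm wj^0 .
\label{eq:jmm}
\end{equation}
Each $V$ therefore takes the form
$(a_\tau+a'_\tau w_n)\bm j-ib_\tau\bm w\times\bm j+c\,\bm wj^0$. Its interference
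with the Born term is
\begin{align}
S:&\quad\delta\Gamma_L=2d^2a_0,&\delta\Gamma&=2d^2(a_0+2\eta a_1),\nonumber\\
P:&\quad\delta\Gamma_L=4\eta d^2b_1,&
\delta\Gamma&=4d^2(b_0+2\eta b_1-\eta a_1').
\label{eq:interf}
\end{align}
The terms $c$ and $a_0'$ do not appear. They are symmetric in the spin and
orbital indices, whereas the Born $P$ wave is antisymmetric. Thus $\Delta[n]$
depends only on $\delta a=a_0-a_1$, $\delta b=b_1-b_0$ and $a'\equiv a_1'$.

At $w=0$ we have $G_b=(1+x)(\eta+\nu x)/4$ and $G_s=(\nu x-2d)/4$, so the
integrals follow by partial fractions:
\begin{align}
\delta a_A&=-\delta b_A=\frac d\eta\ln d,\qquad a'_A=0,\nonumber\\
\delta a_I&=\frac4\nu(2d\ln2+\eta\ell-d)+\frac{2d(4-3\eta)}{\nu^2}\ln d,
\qquad\delta b_I=-\frac2\nu(2d\ln2+\eta\ell),\nonumber\\
\delta a_F&=\delta a_I-4\ell-2\delta a_A,\qquad
\delta b_F=\delta b_I+2\delta a_A,\label{eq:ff}\\
a'_F&=\frac4\nu\Big[\frac{2\eta}\nu\ln\frac2\eta-2
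-(1+\eta)\Big(\ln2+\frac\ell d\Big)-d\ln\frac\eta{2d}\Big],\qquad
a'_I=a'_F-\cB d .\nonumber
\end{align}
Here $\cB=\partial_Q(\phi_4^b+\phi_4^s-\int dx/G_b)$. The only integral in it that
is not elementary is
\begin{equation}
W=\frac d2\int_0^1dx\,\frac{\ln G_b}{G_b}=-\frac{\ell^2}2-2\ell\ln\frac d\nu
+2\Li\Big(\frac1\nu\Big)-2\Li\Big(\frac\eta\nu\Big),
\end{equation}
which is evaluated with the variable $\zeta=(\eta+\nu x)/(1+x)$. In terms of
it,
\begin{align}
\partial_Q\phi_0^b={}&\frac{8\eta W-8(1-\eta^2+2\eta\ell)\cL}{d^3}
+\frac{4(1+\eta)(3-\eta)}{\nu d^2}\Big(\frac{\eta\ell}d+2\ln2\Big)\nonumber\\
&+\frac{8(4-\eta)\ln2}{\nu^2}+\frac{4\eta(5-3\eta)}{\nu d^2}
+\frac{8\eta(5-6\eta+2\eta^2)\ell}{\nu^2d^3},\nonumber\\
\partial_Q\phi_0^s={}&\frac4d\Big[2\cL+\ln\frac d2-2+\frac\eta\nu
-\frac{\eta^2}{\nu^2}\ln\frac\eta{2d}\Big].
\end{align}
Adding $\int dx\,(x\bar x/G_b^2-4x\bar x/G_b-4\bar x/G_s)$ to their sum, we get
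\begin{equation}
\cB=\frac{8\eta}{d^3}\big[W-2(\ell+d)\cL\big]+\frac{32\eta\ln2}{d^2}
-\frac{4(1-\eta-4\eta^2)\ell}{d^3}+\frac{8(2-\eta^2)\ln d}{\nu^2d}
-\frac{8\eta}{\nu d}.
\label{eq:B}
\end{equation}

\subsection{Helicity rates}

We combine the real and virtual parts, using Eq.~(\ref{eq:interf}) and the
identity $\{\tilde X\}_P=-\{X\}_S$. The functions in Eq.~(\ref{eq:color}) are
\begin{align}
\Delta_A^S&=-\Delta_A^P=\{\cA\}_S+4\eta rd^2\,\delta a_A,\nonumber\\
\Delta_F^S&=\{(\rho^2-1)\cA\}_S+4\eta rd^2\,\delta a_F,\nonumber\\
\Delta_I^S&=\{\cI\}_S+4\eta rd^2\,\delta a_I,\nonumber\\
\Delta_D^S&=\{\cD\}_S,\label{eq:main}\\
\Delta_F^P&=-\{(\rho^2-1)\cA\}_S+\{\cD+K\}_P
+4\eta rd^2(\delta b_F+\eta a'_F),\nonumber\\
\Delta_I^P&=-\{\cI\}_S+\{Y\}_P+4\eta rd^2(\delta b_I+\eta a'_I),\nonumber\\
\Delta_D^P&=-\{\cD\}_S+\{\cD+J+E\}_P .\nonumber
\end{align}
Every entry is given in Eqs.~(\ref{eq:ints}), (\ref{eq:ff}) and (\ref{eq:B}). In
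$\Delta_I^P$ the real and virtual poles are $\mp64\eta^3r(\ell+d)\cL$, and they
cancel. The helicity rates are thus finite at NLO, with no matrix elements
beyond those of the total rate.

\subsection{Relativistic correction}
\label{sec:rel}

Equations (\ref{eq:four}) and (\ref{eq:V}) also determine the $O(\alpha_sv^2)$
singlet rate. We expand them to order $w^2$ at fixed $M$ and average over the
direction of $\bm w$.

By Eq.~(\ref{eq:rot}), the Born amplitude and $\bm A$ acquire the factor
$1-w^2/6$. This is the correction found in Ref.~\cite{kls}. It belongs to the
matrix element $\langle0|\bar c\gamma^\mu c|\psi\rangle=f_\psi M_\psi\epsilon^\mu$,
as does the whole $c\bar c$ vertex graph. Following the tree-level observation
of Ref.~\cite{ma}, we absorb both into $f_\psi$. The $C_1^2$ term then has the
form of the rate for $t\to bW$, and only the structures $I$ and $D$ remain.

From Eqs.~(\ref{eq:rot}) and (\ref{eq:ND}), the average of $\hat{\bm D}$ is
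$(1-w^2/6)(\bm D_0+w^2\bm D_2/3)$, where
\begin{equation}
\bm D_2=\bm D_0-ih\,\kh\times\bm D_0+2i\,\bm e\times\bm j/\omega .
\end{equation}
In the interference terms we move the cross products onto the other factor.
Then $2\,{\rm Re}\,\bm A\cdot\bm D_2^*$ gives $\cI_\Sigma+Y_\Sigma$, and
$2\,{\rm Re}\,\bm D_0\cdot\bm D_2^*$ gives $2\cD_\Sigma+E_\Sigma$. No new phase space
integral is needed.

For the virtual part, the averaged second-order term of Eq.~(\ref{eq:jmm}) is
$w^2[(m^2+m'^2)/8-mm'/12]\,\bm j$. A term $c(w_n,w^2)\,\bm j[m,m']$ therefore
changes the amplitude, relative to the averaged Born term, by $w^2/3$ times
\begin{equation}
\Big[\frac{3(m^2+m'^2)}8-\frac{mm'}4-1\Big]c
-\frac{m\pm m'}2\frac{\partial c}{\partial w_n}
+\frac12\frac{\partial^2c}{\partial w_n^2}+3\frac{\partial c}{\partial(w^2)} .
\end{equation}
The upper sign holds for $\tau=0$ and the lower for $\tau=1$. The term
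$c\,\bm wj^0$ gives $-\delta_{\tau0}\,\partial c/\partial w_n$.

We apply this rule to $V_I$ and add $\tau=0$ and $\tau=1$ with weights $1$ and
$2\eta$. With $Z=2\bar xd/(\nu x-2d-i0)$, the sum is
\begin{align}
H_V={}&2\eta d\,\partial_Q(\phi_0^b+\phi_0^s)+{\rm Re}\int_0^1dx\Big[
\frac1{2d^3}\sum_{m=-3}^3c_m\zeta^m\nonumber\\
&+1-22\eta+(30-50\eta)Z+\big(\tfrac{73}2-23\eta\big)Z^2+(9-4\eta)Z^3\Big].
\end{align}
The second line comes from the graphs attached to $s$. The graphs attached to
$b$ give
\begin{gather*}
c_3=8\eta,\qquad c_2=-3-35\eta+22\eta^2,\qquad
c_1=6+62\eta-108\eta^2+32\eta^3,\\
c_0=-3-27\eta+97\eta^2-17\eta^3-18\eta^4,\qquad
c_{-1}=\eta(-32+42\eta-44\eta^2+26\eta^3),\\
c_{-2}=\eta^2(19-61\eta+26\eta^2),\qquad c_{-3}=\eta^3(18-10\eta).
\end{gather*}
The integral is elementary, and
\begin{align}
H_V={}&2\eta\cB d+\frac{4\ln2}{\nu^3}(12+22\eta-62\eta^2+47\eta^3-10\eta^4)
\nonumber\\
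&+\frac{2\eta\ell}{\nu^3d^2}(32+70\eta-201\eta^2+174\eta^3-69\eta^4+10\eta^5)
\nonumber\\
&+\frac{4\eta d\ln d}{\nu^4}(32-51\eta+26\eta^2-5\eta^3)\nonumber\\
&-\frac4{\nu^3d}(12+2\eta-107\eta^2+141\eta^3-68\eta^4+12\eta^5).
\label{eq:h}
\end{align}

Matching to NRQCD replaces $w^2$ by
$\av{v^2}=\av{P_1({}^3S_1)}/[m_c^2\av{O_1({}^3S_1)}]$. It replaces $M^2$ by
$4m_c^2(1+\av{v^2})$, which equals $M_\psi^2$ at this order \cite{gk}. The
helicity-summed singlet rate through $O(\alpha_sv^2)$ is therefore
\begin{align}
\Gamma^{(1)}=\frac{G_F^2|V_{cb}|^2m_b^3f_\psi^2}{144\pi}\Big\{&
C_1^2\frac{d^2}r\hat\Gamma
+2a_sC_1C_8\Big[g_2+\frac{\av{v^2}}9H_I\Big]\nonumber\\
&+a_sC_8^2\Big[g_3+\frac{\av{v^2}}9H_D\Big]\Big\},
\label{eq:rel}
\end{align}
evaluated at $\eta=M_\psi^2/m_b^2$. Here $g_{2,3}$ are the ${}^3S_1^{(1)}$
functions of Eq.~(\ref{eq:bmr}). The factor $\hat\Gamma=1+O(\alpha_s)$ is the
correction to $t\to bW$, given by Eq.~(14) of Ref.~\cite{fgkm} with $x^2=\eta$.
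The new coefficients are
\begin{align}
H_I&=\av{\cI_\Sigma+Y_\Sigma}+2d^2H_V,\nonumber\\
H_D&=\av{2\cD_\Sigma+E_\Sigma}
=\tfrac89d(1-71\eta+28\eta^2)-\tfrac{16}3(1+6\eta)\ell .
\label{eq:H}
\end{align}
The poles $\pm64\eta^2(\ell+d)\cL$ cancel in $H_I$, so the singlet rate
factorizes at this order as well.

\section{Numerical analysis}
\label{sec:three}

We use the parameters of BMR: $m_b=4.8$ GeV, $m_c=1.5$ GeV and
$\alpha_s(M_Z)=0.119$. At the renormalization scale $\mu=5$ GeV, their formulae
give $\alpha_s=0.217$, $C_1=0.563$ and $C_8=2.135$ in naive dimensional
regularization. We take $\hat\mu=2m_c$. The closed forms at $\eta=25/64$ then
give
\begin{equation}
\begin{array}{c|rrrr}
&A&F&I&D\\ \hline
\Delta^S&-0.375&\ 1.237&0.078&-0.047\\
\Delta^P&0.375&0.182&\ -2.664&\ -17.226
\end{array}
\qquad H_I=-5.83,\quad H_D=4.60 .
\end{equation}

\subsection{Comparison with known results}

Besides the cancellation of the poles, there are four checks.

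(i) At $y=(1-M)^2$ the pair is at rest in the $b$ frame and must be
unpolarized. There $t=1-M$, and $\Theta$ averages to $1/6$. Each of the seven
lines of Eq.~(\ref{eq:traces}) then gives $X_L=X_\Sigma/3$.

(ii) The structure $A$ is the one that occurs in top decay. Equations (14) and
(15) of Ref.~\cite{fgkm} give $\Delta_A^S=-0.3750$ at $\eta=25/64$, in agreement
with Eq.~(\ref{eq:main}).

(iii) The helicity-summed difference between the $P$ wave and twice the $S$
wave is also free of the constants that we dropped. It vanishes for the
structure $A$. For $F$, $I$ and $D$, Eqs.~(\ref{eq:ints}), (\ref{eq:V}) and
(\ref{eq:interf}) give $4.507$, $2.020$ and $-43.917$. The $c\bar c$ vertex must
be added. It multiplies the vector and axial currents by $1-8Ca_s$ and
$1-4Ca_s$ \cite{kops}, with $C=4/3$ for a singlet and $C=-1/6$ for an octet. In
units of $\Gamma_0\av{O[n]}$ we obtain
\begin{equation}
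\sum_J(2J+1)\Gamma[{}^3P_J^{(1)}]-6\Gamma[{}^3S_1^{(1)}]=-3.14,\qquad
\Gamma[{}^3P_J^{(8)}]-6\Gamma[{}^3S_1^{(8)}]=-6.27 .
\end{equation}
Table I of BMR gives $-3.14$ and $-6.3$. Both differences vanish at tree level.
They test the real and virtual amplitudes, the color factors and the relation
between $\mu_\Lambda$ and $\hat\mu$.

(iv) For $\eta\to0$, Eq.~(\ref{eq:h}) gives $H_V=-6(1-\ln2)$. This is the
coefficient of $w_n^2$ in the vertex kernel for light mesons \cite{bbns},
$3(1-2x)\ln x/(1-x)$, at $x=(1+w_n)/2$. The finite $\tau=1$ part of $H_V$ does
not survive this limit, and we know of no published result to compare it with.

\subsection{Results for $B$ decays}

\begin{table}[h]
\caption{NLO rates in units of $\Gamma_0\av{O[n]}$, at $\mu=5$ GeV and
$\hat\mu=2m_c$. The column $\Gamma$ is from Ref.~\cite{bmr}. The singlet rate is
negative in a strict NLO expansion, so no NLO ratio is quoted for it.}
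\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$n$&$\Gamma$&$a_s\Delta$&$\Gamma_L$&$r_n$&$\Gamma_L/\Gamma$&
$\alpha_{\rm LO}$&$\alpha_{\rm NLO}$\\ \hline
${}^3S_1^{(1)}$&$-0.250$&$-0.0029$&$-0.143$&0.561&--&$-0.44$&--\\
${}^3S_1^{(8)}$&6.80&0.053&3.87&0.561&0.569&$-0.44$&$-0.45$\\
${}^1S_0^{(8)}$&11.1&0&3.70&1/3&1/3&0&0\\
${}^3P_J^{(8)}$&34.5&$-3.08$&4.49&0.219&0.130&0.28&0.54
\end{tabular}
\end{ruledtabular}
\end{table}

The leptons from $\psi\to l^+l^-$ are distributed as $1+\alpha\cos^2\theta$, with
$\alpha=(\Gamma-3\Gamma_L)/(\Gamma+\Gamma_L)$. Table~\ref{tab} shows the result
for each channel. The tree-level value of $\alpha$ for the ${}^3S_1$ octet
\cite{kls} changes by only $0.01$, although the rate grows by about $40\%$.

The $P$ wave behaves differently. Rescaling its tree-level helicity rates to
the NLO total would give $\Gamma_L=7.57$ instead of $4.49$. The longitudinal
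fraction is $0.117$, $0.130$ and $0.136$ at $\mu=2.5$, $5$ and $10$ GeV, well
below the Born value $0.219$. Most of the shift comes from the electric dipole
term $J$. This term depends on $\hat\mu$, and the dependence is compensated by
that of the ${}^3S_1$ matrix elements.

Since both ${}^3S_1$ channels have a small $\Delta$, they almost cancel in
$r\Gamma-\Gamma_L$. With the normalization
${\cal N}=3.0\times10^{-2}~{\rm GeV}^{-3}$ of BMR, the direct branching ratio and
polarization obey
\begin{align}
\frac{B(B\to\psi+X)}{\cal N}\Big[r-\frac{1-\alpha}{3+\alpha}\Big]
={}&2.53\Big[\av{O_8({}^1S_0)}+5.9\,\frac{\av{O_8({}^3P_0)}}{m_c^2}\Big]\nonumber\\
&-0.053\av{O_8({}^3S_1)}+0.003\av{O_1({}^3S_1)} .
\label{eq:sum}
\end{align}
At leading order, the numbers $2.53$ and $5.9$ are $1.83$ and $5.3$, and the
second line is absent. For $2.5<\mu/{\rm GeV}<10$ they lie in the ranges
$2.3$--$2.9$ and $5.8$--$5.9$. The total rate involves the same two matrix
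elements with relative weight $3.1$, so the two measurements are complementary.

For $\av{O_1^{J/\psi}({}^3S_1)}=1.16~{\rm GeV}^3$, the singlet term in
Eq.~(\ref{eq:sum}) shifts the octet combination by only $0.001~{\rm GeV}^3$. In
the total rate, the difference between the LO and NLO singlet terms shifts the
corresponding combination by $0.04~{\rm GeV}^3$. The uncalculated
$\alpha_s^2C_8^2$ terms may well change the small singlet coefficient in
Eq.~(\ref{eq:sum}) by an amount of its own size.

Finally, we evaluate the new terms in Eq.~(\ref{eq:rel}) at the same $\eta$.
They add $(-0.027+0.040)\av{v^2}=0.013\av{v^2}$ to the braces, where the Born
term is $0.21$. For $\av{v^2}=0.25$, they raise the $C_8^2$ coefficient by about
$80\%$ and the magnitude of the $C_1C_8$ coefficient by $2\%$. Their sum is less
than $2\%$ of the Born term. Nonfactorizable relativistic corrections at this
order therefore cannot cure the negative NLO singlet rate of
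Refs.~\cite{be,bmr}.

\section{Conclusions}
\label{sec:con}

We have obtained the NLO helicity rates for $B\to J/\psi\,(\psi')+X$ in the four
standard NRQCD channels, and the $O(\alpha_sv^2)$ correction to the singlet
rate. Together with Ref.~\cite{bmr}, this gives every term of the $J/\psi$ and
$\psi'$ rate formula of Ref.~\cite{kls} at order $\alpha_s$. The largest new
effect is in the color-octet $P$ wave, whose longitudinal fraction drops by
$40\%$. Equation (\ref{eq:sum}) provides an NLO constraint on the color-octet
matrix elements in which the singlet term nearly cancels.

Several contributions are still missing. A reliable singlet rate requires the
complete $\alpha_s^2C_8^2$ term \cite{be,st,bmr}. The $O(\alpha_sv^2)$ correction
has been given only for the sum over helicities. The relativistic corrections
to the octet channels are known only at tree level, where they can be large
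\cite{ma}. Penguin contributions, power corrections and $\eta_c$ production
were not considered.

We have not fitted the matrix elements, because Eq.~(\ref{eq:sum}) requires the
polarization of directly produced charmonium in the $B$ rest frame. The
$\psi'$, which has no feed-down from the $\chi_{cJ}(1P)$ states, is the most
convenient case for such a test.

\end{document}
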